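\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\vspace{2ex}}

\begin{document}
\title{Compact Euclidean hypersurfaces whose second fundamental form has
constant length.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} {\small We prove that a compact hypersurface of
$\R^{n+1}$ whose second fundamental form has constant length need not be a
round sphere. We construct non-round immersed spheres with this property in
every dimension $n\geq 3$. They are real analytic for $n=4$ and for all odd
$n\geq 5$, and of class $C^2$ in the other dimensions. We also construct
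embedded examples, of class $C^5$ for all large $n\equiv 3 \pmod 4$ and of any
prescribed finite class in infinitely many dimensions. These can be taken
$C^1$-close to a round sphere and with positive scalar curvature.}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be a compact connected hypersurface with shape
operator $A$. The Gauss equation ties together three functions on $M^n$: the
mean curvature $\operatorname{tr}A$, the length $|A|$ of the second fundamental
form, and the scalar curvature $(\operatorname{tr}A)^2-|A|^2$. For each of them
one may ask whether its constancy forces $f(M^n)$ to be a round sphere. We show
that for $|A|$ the answer is negative.

\begin{theorem}\label{thm:imm}
For $n=4$ and for every odd $n\geq5$ there is a real analytic immersion
$\Sf^n\to\R^{n+1}$ with constant $|A|$ whose image is not a round sphere. For
every other $n\geq3$ there is such an immersion of class $C^2$.
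\end{theorem}

Theorem \ref{thm:imm} is the counterpart for $|A|$ of the constant mean
curvature spheres of Hsiang, Teng and Yu \cite{hty} and Hsiang \cite{hs}, and
like those it comes from an ordinary differential equation for a plane curve.
For surfaces, the question of compact immersed or embedded examples was raised
by Barreto, Fontenele and Hartmann \cite{bfh}, who classified the complete
rotational surfaces with constant $|A|$.

Several additional hypotheses are known to imply roundness. One is that $n=2$
and the genus is zero, by a theorem of Hartman and Wintner \cite{hw} (see
\cite{gu}, Corollary 3.9). Thus the bound $n\geq3$ in Theorem \ref{thm:imm} is
optimal. Another is that the mean curvature is constant too (see \cite{fn}). A
third is that $A$ is definite, for then the equation is elliptic and
Alexandrov's reflection method \cite{al} applies. As far as we know, no
non-round compact example had been found in any dimension.

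An {\em embedded\/} compact hypersurface is round if its mean curvature
\cite{al} or its scalar curvature \cite{ro} is constant. Our second result says
that the analogue for $|A|$ fails in every finite differentiability class.

\begin{theorem}\label{thm:emb}
Fix an integer $m\geq2$ and $\epsilon>0$. Suppose that $\Sf^n$ carries an
isoparametric family with four principal curvatures, of multiplicities
$m,N,m,N$, where $N$ is sufficiently large. Then $\R^{n+1}$ contains
uncountably many pairwise non-similar, non-round hypersurfaces with constant
$|A|$ of the form
$$\{\rho(v)v\,:\,v\in\Sf^n\},\qquad 0<\rho\in C^{3m-1}(\Sf^n),\qquad
\|\rho-1\|_{C^1}<\epsilon.$$
Each $\rho$ is real analytic outside one hypersurface of the family.
\end{theorem}

By Ferus, Karcher and M\"unzner \cite{fkm}, for every $m$ such families exist
with arbitrarily large $N$. For $m=2$ one may take the orbits of
$U(2)\times U(l)$ on complex $2\times l$ matrices. This gives embedded $C^5$
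examples in $\R^{4l}$ for all large $l$. The examples also show that convexity
can not be replaced by positivity of the first few mean curvatures.

\begin{corollary}\label{cor:conv}
For every $q\geq2$ there is, in some dimension, a non-round compact star-shaped
hypersurface of class $C^q$ with constant $|A|$ on which the first $q$
elementary symmetric functions of the principal curvatures are positive. In
particular, its mean and scalar curvatures are positive.
\end{corollary}

We do not decide whether embedded examples of class $C^\infty$ exist. Our
methods also say nothing about surfaces of positive genus in $\R^3$.

\section{Isoparametric families and profile curves}\label{sec:prel}

Fix an isoparametric family in $\Sf^n$ with $g\geq2$ distinct principal
curvatures; see \cite{cr}, Chapter 3, for the facts used here. Its members are
the level sets of the distance $\theta\in[0,\pi/g]$ to a focal submanifold
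$S_0$. They have principal curvatures $\cot(\theta+j\pi/g)$, $0\leq j<g$, with
multiplicities $m_j$ that satisfy $m_{j+2}=m_j$ (indices mod $g$) and
$\sum m_j=n-1$.

Let $C=\{0<\theta<\pi/g\}$ be the open sector of the plane with coordinates
$(x,y)=(r\cos\theta,r\sin\theta)$. We call its boundary rays {\em walls\/}. A
curve $\gamma=(x,y)$ in $\bar C$ generates the hypersurface formed by the
points $xv+y\xi$, where $v\in S_0$ and $\xi$ is a unit normal to $S_0$ in
$\Sf^n$ at $v$.

Suppose that $\gamma$ is a regular $C^2$ curve that runs through $C$ from one
wall to the other and meets both orthogonally. Then it generates an immersed
$C^2$ hypersurface diffeomorphic to $\Sf^n$. Near the wall $\theta=0$ the curve
is a graph $x=X(y)$, and the hypersurface is parametrized on the normal bundle
of $S_0$ by $(v,\xi)\mapsto X(|\xi|)v+\xi$. It is therefore analytic there if
$X$ extends to an even analytic function. In that case, and likewise at the
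other wall, we say that $\gamma$ {\em closes analytically\/}. For homogeneous
families this is the construction of invariant hypersurfaces from Weyl
invariant curves in a section of a polar representation; see \cite{mt}, Theorem
3, and the remark on evenness that follows its proof.

Parametrize $\gamma$ by arc length $\ell$ and write
$$\gamma'=T=(-\sin\psi,\cos\psi),\qquad \nu=(\cos\psi,\sin\psi),\qquad
\kappa=\psi'.$$
With $\alpha_j=(\sin(j\pi/g),\cos(j\pi/g))$, put
$$\lambda_j=\frac{\<\nu,\alpha_j\>}{\<\gamma,\alpha_j\>}
=\frac{\sin(\psi+j\pi/g)}{r\sin(\theta+j\pi/g)},\qquad
\tau_j=\frac{\<T,\alpha_j\>}{\<\gamma,\alpha_j\>}.$$
The principal curvatures of the hypersurface are $\kappa$ and the $\lambda_j$,
the latter with multiplicities $m_j$. Hence $|A|$ equals a constant $\Lambda>0$
if and only if
\begin{equation}\label{eq:main}
\kappa^2+V(x,y,\psi)=\Lambda^2,\qquad\text{where }V=\sum_jm_j\lambda_j^2.
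\end{equation}
A solution in $C$ is {\em positive\/} if $\kappa>0$. Positive solutions are the
integral curves of the analytic system $\gamma'=T$, $\psi'=\sqrt{\Lambda^2-V}$
on $\{V<\Lambda^2\}\subset C\times\R$. They can end in finite length in two
ways, by reaching $\{V=\Lambda^2\}$ or by reaching $\partial C$. The two lemmas
of this section treat these possibilities.

Consider the following functions on $C\times\R$:
$$F=\sum m_j\lambda_j\tau_j,\qquad G=\sum m_j\lambda_j^2\tau_j,\qquad
D=3\sum m_j\lambda_j^2\tau_j^2.$$
Note that $D>0$ unless $g=2$ and $\psi$ is a multiple of $\pi/2$. From
$\lambda_j'=(\kappa-\lambda_j)\tau_j$ and $\tau_j'=-\kappa\lambda_j-\tau_j^2$ we
obtain, along any solution,
\begin{equation}\label{eq:der}
(\kappa^2/2)'=G-F\kappa,\qquad G'=-D+\kappa\,G_\psi.
\end{equation}
Reflecting in the bisector of $C$ and reversing the parameter takes solutions
to solutions for the multiplicities $m_{g-1-j}$. It preserves $\kappa$ and $D$,
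and changes the signs of $F$ and $G$. We use this {\em symmetry\/} to exchange
the walls and the two directions of travel.

Let $Q\in C\times\R$ satisfy $V(Q)=\Lambda^2$ and $D(Q)>0$. We call $Q$
{\em terminal\/} if $G(Q)<0$, or if $G(Q)=0$ and $F(Q)\geq0$. Either $Q$ or its
image under the symmetry is terminal.

\begin{lemma}\label{le:term}
Suppose that $V(Q)=\Lambda^2$ and $D(Q)>0$.
\begin{itemize}
\item[$(i)$] If a positive solution ends at $Q$, then $Q$ is terminal.
\item[$(ii)$] If $Q$ is terminal and $\ell_0>0$, then no positive solution that
starts sufficiently close to $Q$ has length $\ell_0$.
\end{itemize}
\end{lemma}
\proof $(i)$ Otherwise $G(Q)>0$, or else $G(Q)=0$ and $F(Q)<0$. In the second
case $G'<0$ near the end by (\ref{eq:der}), so $G>0$ just before it. In both
cases $(\kappa^2)'>0$ just before the end, which is incompatible with
$\kappa\to0$.

$(ii)$ We may take $\ell_0$ small. If the assertion fails, the Arzel\`a--Ascoli
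theorem gives a solution on $[0,\ell_0]$ that starts at $Q$ and has
$\kappa\geq0$. Since $\kappa(0)=0$, (\ref{eq:der}) excludes $G(Q)<0$. So
$G(Q)=0\leq F(Q)$. Put $b=D(Q)/2$ and choose $e>0$ with $4e^2<b$. For small
$\ell$ we have $G\leq-b\ell$ and $F\geq-e$. By (\ref{eq:der}), the maximum $K$ of
$\kappa$ on $[0,\ell]$ satisfies $K^2/2\leq eK\ell$, that is, $K\leq2e\ell$.
Integrating (\ref{eq:der}) again gives
$\kappa(\ell)^2/2\leq-b\ell^2/2+2e^2\ell^2<0$, which is absurd.\qed

\begin{lemma}\label{le:wall}
Suppose that a positive solution of finite length ends at a point of
$\partial C$. Then this point is not the origin, the solution meets the wall
orthogonally, and $\kappa$ has a limit $\kappa_1\geq0$. If $\kappa_1>0$, the
solution closes analytically.
\end{lemma}
\proof The angle $\psi$ converges because $\kappa\leq\Lambda$. The $\lambda_j$
are bounded, so $\<\nu,\alpha_j\>\to0$ whenever $\<\gamma,\alpha_j\>\to0$. This
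excludes the origin and gives orthogonality.

Let $\alpha_i$ be the inner normal of the wall and $z=\<\gamma,\alpha_i\>$. Then
$T\to-\alpha_i$, so $\<\nu,\alpha_i\>$ decreases to zero and $\lambda_i>0$ near
the end. With $t=-\log z\to\infty$ we have
$$\frac{d\lambda_i}{dt}=\lambda_i-\kappa,\qquad
\kappa^2=R-m_i\lambda_i^2,\qquad R=\Lambda^2-\sum_{j\neq i}m_j\lambda_j^2.$$
The function $R$ has a limit $R_1\geq0$. Put
\begin{equation}\label{eq:k1}
\kappa_1=\sqrt{R_1/(m_i+1)}.
\end{equation}
Given $e>0$, for large $t$ the inequality $\lambda_i\geq\kappa_1+e$ implies
$\kappa\leq\kappa_1$, and so $d\lambda_i/dt\geq e$. Similarly
$\lambda_i\leq\kappa_1-e$ implies $d\lambda_i/dt\leq-e$. As $\lambda_i$ is
bounded, neither can occur. Thus $\lambda_i$ and $\kappa$ both tend to
$\kappa_1$.

Suppose that $\kappa_1>0$, and take the wall to be $\theta=0$, the other case
being the same. Write $\gamma$ as $x=X(y)$, and let $\tilde X(\xi)=X(|\xi|)$ for
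small $\xi\in\R^{m_0+1}$. This is a $C^2$ function, and the second fundamental
form of its graph has squared length $\kappa^2+m_0\lambda_0^2$. Since
$m_j=m_{g-j}$, the function $R$ is even in $(y,dX/dy)$. It is therefore an
analytic function of $\tilde X$, $|\xi|^2$, $\<\xi,\nabla\tilde X\>$ and
$|\nabla\tilde X|^2$. So (\ref{eq:main}) is an analytic second order equation
for $\tilde X$. It is elliptic at $\tilde X$ near $\xi=0$, because the graph
has definite second fundamental form there. A $C^2$ solution of such an
equation is smooth (\cite{gt}, Lemma 17.16), and hence analytic \cite{mo}.\qed

\section{Proof of Theorem \ref{thm:imm}}

We show that every family with $g\geq2$ yields a non-round immersed sphere of
class $C^2$ with $|A|=1$, which is analytic if $g\geq3$. This suffices, in view
of the following families:
\begin{itemize}
\item products of two spheres, with $g=2$ and any $n\geq3$;
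\item the orbits of $SO(3)$ on traceless symmetric $3\times3$ matrices, with
$g=3$ and $n=4$;
\item the orbits of $SO(2)\times SO(l)$ on real $2\times l$ matrices, $l\geq3$,
with $g=4$ and $n=2l-1$.
\end{itemize}

Take $\Lambda=1$ and $\psi_0=\pi/(2g)$. For $P\in C$ with $V(P,\psi_0)<1$, let
$\gamma_P$ be the maximal positive solution through $(P,\psi_0)$. Let $U_+$ be
the set of those $P$ for which $\psi$ takes the value $\pi$ on $\gamma_P$, and
$U_-$ the set of those for which it takes the value $\pi/g-\pi$. These sets are
open, and the symmetry exchanges their roles. Put $U=U_+\cap U_-$. We look for
a point of $\bar U$ that lies in neither $U_+$ nor $U_-$.

Since $V(\cdot,\psi_0)<1$ on $U$, the closure $\bar U$ does not meet
$\partial C$. On the other hand, $U$ contains every point of $C$ at distance at
least $c_0=2\sqrt n+2\pi$ from $\partial C$. Indeed, at distance at least
$2\sqrt n$ we have $V<1/4$ and $\kappa>1/2$, so $\psi$ changes by $\pi$ within
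length $2\pi$.

\begin{lemma}\label{le:bdry}
If $P\in\bar U$, then $V(P,\psi_0)<1$. If moreover $P\notin U_+$, then the
forward half of $\gamma_P$ has finite length and $\psi\to\pi$ at its end. For
$g\geq3$ it ends on the wall $\theta=0$ and closes analytically. For $g=2$ it
ends either on that wall, or with $\kappa\to0$ at a point of $C$ where
$x=\sqrt{m_1}$.
\end{lemma}
\proof Choose $P_i\in U$ with $P_i\to P$. Since $\kappa\leq1$, each
$\gamma_{P_i}$ extends for length at least $\pi-\psi_0$ in both directions. Also
$D(P,\psi_0)>0$. So $V(P,\psi_0)=1$ would contradict Lemma \ref{le:term}-$(ii)$
in one of the two directions.

Now let $P\notin U_+$. On the forward half of $\gamma_P$ we have
$\psi_0\leq\psi<\pi$, so the component of $\gamma_P$ along the bisector of $C$
decreases and $\gamma_P$ stays in a triangle. Its tangent turns by at most
$\pi-\psi_0$, hence its length is finite. Let $Q=(x_1,y_1,\psi_1)$ be its end.
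Either $(x_1,y_1)\in\partial C$ or $V(Q)=1$.

We claim that $\psi_1=\pi$. Suppose not. By continuous dependence, the
$\gamma_{P_i}$ pass arbitrarily close to $Q$ and then continue in $C$ for length
at least $(\pi-\psi_1)/2$. This is impossible if $(x_1,y_1)\in\partial C$, since
they have curvature at most one and head almost orthogonally into the wall. If
$(x_1,y_1)\in C$ and $D(Q)>0$, it contradicts Lemma \ref{le:term}. In the
remaining case $g=2$, $\psi_1=\pi/2$ and $y_1^2=m_0$. Then $y\leq y_1$ along the
arc, whence $\kappa^2\leq1-m_0\sin^2\psi/y^2\leq\cos^2\psi$. But a solution of
$\psi'\leq\cos\psi$ does not reach $\pi/2$ in finite length. The claim follows.

For $g=2$ we have $V(x,y,\pi)=m_1/x^2$, and the proof is complete. Let $g\geq3$.
The function
$$V(x,y,\pi)=\sum_{j=1}^{g-1}\frac{m_j}{(x+y\cot(j\pi/g))^2}$$
is even in $y$ and has positive second derivative in $y$. Hence $G=V_y/2>0$ on
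$C\times\{\pi\}$. By Lemma \ref{le:term}-$(i)$ the end is not in $C$, and by
Lemma \ref{le:wall} it lies on the wall $\theta=0$.

It remains to exclude $\kappa_1=0$. In that case $V(x_1,0,\pi)=1$ by
(\ref{eq:k1}), while $\pi-\psi=o(y)$ and $x-x_1=o(y^2)$. The sum
$\sum_{j\geq1}m_j\lambda_j^2$ is even in $(y,\pi-\psi)$. Along the curve it thus
equals $V(x_1,y,\pi)+o(y^2)$, which exceeds $1$ for small $y>0$. This
contradicts (\ref{eq:main}).\qed

\begin{lemma}\label{le:far}
If $P=(x,y)\in\bar U$, $y\leq c_0$ and $x$ is sufficiently large, then
$P\in U_+$.
\end{lemma}
\proof The solution through a point of $U_-$ passes through $\psi=-\pi/2$, where
$V<1$ gives $y>\sqrt{m_0}$. From there to $\psi_0$ the coordinate $y$ increases
by $\int\kappa^{-1}\cos\psi\,d\psi\geq1$. Hence $y\geq\sqrt{m_0}+1$ on $\bar U$.

Put $b=1/(\sqrt{m_0}+1)$. Since $(m_0+1)b^2<1$, there is $c>b$ with
$c^2<1-m_0b^2$. For large $x$, the $\lambda_j$ with $j\geq1$ are uniformly small
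within distance $\pi/c$ of $P$. In that region $|\lambda_0|\leq b$ therefore
implies $1-V\geq c^2$.

Follow $\gamma_P$ forward. While $\psi\leq\pi/2$, $y$ increases and
$\lambda_0=\sin\psi/y\leq b$. After that $y$ decreases, and
$\lambda_0'=(\kappa-\lambda_0)(\log y)'$. So the inequalities $\lambda_0\leq b$
and $\kappa\geq c$ persist while $\psi\leq\pi$, and
$$0\leq\lambda_0\leq b-(c-b)\log(y_{\max}/y).$$
Thus $y$ and $\kappa$ stay away from zero, and $\psi$ reaches $\pi$ within length
$\pi/c$.\qed

\noindent{\em Proof of Theorem \ref{thm:imm}.} Cut off from $\bar C$ a large
closed isosceles triangle $\Delta$ with apex $0$, and let $O\in U$ be the
midpoint of its base. The closed sets
$K_\pm=(\partial U\cap\Delta)\setminus U_\pm$ cover $\partial U\cap\Delta$, which
separates $O$ from $0$ in $\Delta$. By Lemma \ref{le:far}, the path from $0$ to
$O$ along the wall $\theta=0$ and the base avoids $K_+$. By symmetry, the other
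half of $\partial\Delta$ avoids $K_-$.

A closed disc has the Phragm\'en--Brouwer property (\cite{wi}, Chapter II): if
neither of two disjoint closed sets separates two given points, then their
union does not separate them. Hence there is a point $P\in K_+\cap K_-$.

Apply Lemma \ref{le:bdry} and its symmetric version to $\gamma_P$. For $g\geq3$
this curve joins the two walls and closes analytically at both. For $g=2$ its
forward half may end at a point of $C$ with $x=\sqrt{m_1}$. We then prolong it to
the wall by the vertical segment, which solves (\ref{eq:main}) with $\kappa=0$,
and we treat the other end in the same way. The curvature remains continuous.
In all cases we get an immersed sphere with $|A|=1$ and the stated regularity.
It is not umbilical, because $\kappa\geq0$ and $\lambda_1=-1/x<0$ at the end on
the wall $\theta=0$.\qed

\section{Proof of Theorem \ref{thm:emb}}

Now $g=4$, $m_0=m_2=m$ and $m_1=m_3=N$. The profile curve will leave the wall
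$\theta=0$ with large negative curvature and arrive at an inflection point.
There it has a one-parameter family of continuations, one of which reaches the
other wall.

We start at $(x,y,\psi)=(1,0,0)$ with $\kappa=\lambda_0=-L$, so that
$$\Lambda^2=(m+1)L^2+2N+m.$$
Set $a=1/L$ and $\eta=L^{3/2}/(2\sqrt N)$. Throughout, $a$ and $\eta$ are small in
terms of $m$. This holds for all $L$ in an interval $[L_0,2L_0]$ once $L_0$, and
then $N$, are large. The symbol $o(1)$ refers to $(a,\eta)\to0$, and implied
constants depend only on $m$.

Introduce variables $(s,u,p,k)$ by
$$y=a\eta s,\qquad x=1+a\eta^2u,\qquad\sin\psi=\eta p,\qquad\kappa=Lk.$$
Until the end of the proof of Lemma \ref{le:node}, primes denote $d/ds$. Since
$N/L^2=1/(4a\eta^2)$, equation (\ref{eq:main}) becomes
\begin{equation}\label{eq:resc}
u'=-p/\cos\psi,\qquad p'=k,\qquad k^2+mp^2/s^2=m+1+w(s,u,p),
\end{equation}
where
$$w=\frac{2-\Phi}{4a\eta^2}+ma^2\Big(1-\frac{\cos^2\psi}{x^2}\Big),\qquad
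\Phi=\frac{2(x^2+y^2)-8xy\sin\psi\cos\psi}{(x^2-y^2)^2}.$$
The function $\Phi$ is analytic in $x-1$, $y^2$ and $y\sin\psi\cos\psi$, each of
which is divisible by $a\eta^2$. To first order in these it equals
$2-4(x-1)+6y^2-8y\sin\psi\cos\psi$. Hence $w$ extends analytically to $a=\eta=0$,
where $w=u+2sp$. It is even in $(s,p)$ and vanishes at $s=u=p=0$.

Differentiating (\ref{eq:resc}) gives
\begin{equation}\label{eq:Z}
kk'=Z+sk,
\end{equation}
where
$$Z=\frac12\Big(w_s-\frac{p\,w_u}{\cos\psi}+kw_p\Big)-sk
-\frac{mp}{s^2}\Big(k-\frac ps\Big).$$
On compact subsets of $\{s>0\}$, the function $Z(s,u,p,k)$ converges with all
derivatives to
\begin{equation}\label{eq:Z0}
Z_0=-\frac{mp}{s^2}\Big(k-\frac ps-\frac{s^2}{2m}\Big).
\end{equation}

\begin{lemma}\label{le:first}
There is $s_0\in(0,1)$, depending only on $m$, such that (\ref{eq:resc}) has a
solution on an interval $[0,s_*]$, $s_0<s_*\leq\sqrt{3m}$, with the following
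properties. It starts with $u=p=0$, $k=-1$, and closes analytically there. On
$(0,s_*)$ it satisfies $-1<p/s<k<0$, and on $[s_0,s_*)$ it satisfies $Z>0$. At
its end $Q_*$ we have $k=Z=0$.
\end{lemma}
\proof Write $k=-1+v$ and $Jv(s)=s^{-1}\int_0^sv$. Then $p=s(-1+Jv)$, $u$ is
obtained by integration, and (\ref{eq:resc}) reads
$$v=\tfrac12(1+mJ)^{-1}\big(v^2+m(Jv)^2-w\big).$$
Consider the Banach algebra of even power series $\sum_{i\geq2}v_is^i$ with norm
$\sum|v_i|\sigma^i$. The operators $J$ and $(1+mJ)^{-1}$ have norm at most one.
For $\|v\|\leq1$, the norm of $w$ and its Lipschitz constant in $v$ are
$O(\sigma^2)$. For small $\sigma$, the right side is thus a contraction of a
small ball, uniformly in $(a,\eta)$. Its fixed point depends continuously on
$(a,\eta)$ and gives an even analytic function $u$.

For $a=\eta=0$ we have $w=-3s^2/2+O(s^4)$, and so
$$k-\frac ps=\frac{3s^2}{2(m+3)}+O(s^4).$$
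Since $m\geq2$, the leading coefficient exceeds $1/(2m)$. We can therefore fix
$s_0$ so that, for small $a$ and $\eta$, $p/s<k<-1/2$ on $(0,s_0]$ and $Z>0$ at
$s_0$.

Let $\mathcal K$ be the set where the last equation of (\ref{eq:resc}) holds and
$$s_0\leq s\leq4m,\qquad|p|\leq4m,\qquad-1\leq u\leq16m^2.$$
On it $k^2=m+1+u+2sp-mp^2/s^2+o(1)$. So $k$ is uniformly bounded, and we can fix
$\delta\in(0,s_0/2)$ such that
\begin{equation}\label{eq:strip}
k^2\geq1\quad\text{on }\mathcal K\cap\{|p|\leq\delta\}.
\end{equation}
On $\mathcal K\cap\{p\leq-\delta\}$ the following hold for small $a$ and $\eta$:
\begin{itemize}
\item[$(a)$] if $Z\geq0$, then $k-p/s>s^2/(3m)$;
\item[$(b)$] along a solution with $k\neq0$, we have $Z'>0$ wherever $Z=0$.
\end{itemize}
The first is clear from (\ref{eq:Z0}). For the second, $Z=0$ gives $k'=s$, so
$Z'=Z_s+u'Z_u+kZ_p+sZ_k$. For $a=\eta=0$, on the zero set of $Z_0$ this equals
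$$-\frac{mp}{s^2}\Big(s-\frac{s}{2m}-\frac sm\Big)
=-\Big(m-\frac32\Big)\frac ps>0,$$
and $(b)$ follows by compactness.

Continue the solution beyond $s_0$ as long as $k<0$. Then $p<-\delta$. While the
solution is in $\mathcal K$, we have $Z>0$ by $(b)$. By $(a)$, $p/s$ keeps
increasing from its initial value $-1$, and $0>k>-1+s^2/(3m)$. Thus
$|p|<s<\sqrt{3m}$ and $0\leq u\leq3m$, so the solution can not leave
$\mathcal K$. It must end at some $s_*$ with $k\to0$. At the end $Z\geq0$. The
inequality is not strict, since otherwise (\ref{eq:Z}) would make $k^2$
increasing just before $s_*$.\qed

The point $Q_*$ is what is called a folded node in the theory of canards (cf.\
\cite{sw}), and we study it by the change of time customary there.

\begin{lemma}\label{le:node}
There is a family $\Gamma_c$, $c\in\R$, of positive solutions issuing from $Q_*$
and depending continuously on $c$, each of which continues the curve of Lemma
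\ref{le:first} as a curve of class $C^{3m-1}$. On some $\Gamma_c$ the curvature
returns to zero while $\psi<\theta$. On some other $\Gamma_c$ the angle $\psi$
comes to exceed $\theta$ while $\kappa>0$.
\end{lemma}
\proof Put $E=\partial_s-(p/\cos\psi)\partial_u$. Solutions with $k\neq0$ are, up
to parametrization, trajectories of
$$Y=kE+k^2\partial_p+(Z+sk)\partial_k,$$
which has the first integral $k^2+mp^2/s^2-w$. At $Q_*$ we have
$p=-s_*^3/(2m)+o(1)$ by (\ref{eq:Z0}), whence
$$\alpha:=s_*+Z_k=\frac{3s_*}{2}+o(1),\qquad
\beta:=-EZ=\frac{3s_*^2}{4m}+o(1).$$
The linearization of $Y$ at $Q_*$ has rank two. Its nonzero eigenvalues are the
roots $\chi_\pm$ of $\chi^2-\alpha\chi+\beta$, with eigenvectors
$E+\chi_\pm\partial_k$. This polynomial is negative at $\chi=s_*$, so
$0<\chi_-<s_*<\chi_+$. The ratio $\mu=\chi_+/\chi_-$ satisfies
$\mu+1/\mu=\alpha^2/\beta-2=3m-2+o(1)$, and therefore
$$3m-3<\mu<3m-2.$$

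Near $Q_*$ the zeros of $Y$ form the normally hyperbolic surface $\{k=Z=0\}$.
Hence the trajectories that tend to $Q_*$ in negative time fill a smooth
two-dimensional unstable manifold \cite{hps}. Since $\mu$ is not an integer,
Sternberg's linearization theorem \cite{st} gives smooth coordinates on it in
which
$$Y=\chi_-\xi_1\,\partial_{\xi_1}+\chi_+\xi_2\,\partial_{\xi_2}.$$
We choose their signs so that both partial derivatives of $k$, and hence those
of $s$, are positive at the origin. The trajectories are the two halves of the
axis $\xi_1=0$ and the curves $\xi_2=c|\xi_1|^\mu$ with $\xi_1$ of fixed sign.

Along the axis $k'\to\chi_+>s_*$. Along the solution of Lemma \ref{le:first} we
have $k'=s+Z/k<s$ and $k<0$. So that solution is one of the curves with
$\xi_1<0$. Let $\Gamma_c$ be the curve $\xi_2=c\,\xi_1^\mu$, $\xi_1>0$, continued
as long as $k>0$. The union of the two is a graph of class $C^{3m-3}$ over
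$\xi_1$, and so over $s$. Thus $k$ is of class $C^{3m-3}$ in $s$, and $u$ is of
class $C^{3m-1}$.

Arbitrarily near the origin there are points with $\xi_1>0$ and $k<0$. On the
trajectory through such a point, $k$ returns to zero close to $Q_*$, where
$\psi<0<\theta$.

Finally, follow the half-axis $\xi_1=0$, $\xi_2>0$. Near $Q_*$ it has $k>0$ and
$Z=k(k'-s)>0$. By $(b)$, the inequality $Z>0$ persists while $p\leq-\delta$, and
with it $k'>s$. Hence $p>-\sqrt{3m}+(s-s_*)^3/6$, so $p$ reaches $-\delta$ before
$s=2\sqrt{3m}$. By (\ref{eq:strip}) it then reaches $\delta$, with $k\geq1$, after
$s$ has grown by at most $2\delta$. These bounds and $|u'|\leq2\sqrt{3m}$ keep the
solution in $\mathcal K$ throughout. When $p=\delta$ we have $\psi>\theta$,
because $\sin\psi=\eta\delta$ and $\theta=O(a\eta)$.

The same holds for the trajectory through a nearby point with $\xi_1>0$. Indeed,
its past lies in the positive quadrant near the origin, where $k>0$, and its
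future is close to that of the half-axis.\qed

\noindent{\em Proof of Theorem \ref{thm:emb}.} Put $\varphi=\psi-\theta$, and
follow each $\Gamma_c$ only as long as $\varphi<0$. Then $-\pi/2<\varphi<0$, so
$\theta$ increases and $d\log r/d\theta=h$, where $h=-\tan\varphi>0$. The same is
true on the arc of Lemma \ref{le:first}, where $h=O(\eta)$. In particular
$r\geq1$. Using $r\lambda_j=\cos\varphi+\sin\varphi\cot(\theta+j\pi/4)$, we can
write (\ref{eq:main}) as
\begin{equation}\label{eq:polar}
B:=r^2\Lambda^2-(n-1)=r^2\kappa^2-2H\sin\varphi\cos\varphi+S\sin^2\varphi,
\end{equation}
where $H=2N\tan2\theta-2m\cot2\theta$ and
$S=4N\tan^22\theta+4m\cot^22\theta$.

We claim that $h=O(\eta)$ on every $\Gamma_c$. At $Q_*$ we have
$\theta\geq a\eta s_0/2$ and $r^2-1=O(a\eta^2)$. Thus $B=O(L^2)$ and
$B/(N\theta)=O(\eta)$ there. From $Q_*$ on, $N\theta^2\geq Ls_0^2/16\geq m$, and so
$H\geq4N\theta-m/\theta\geq3N\theta$. Note also that $\Lambda^2=(2+o(1))N$. As
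long as $h\leq1/10$ we have $r^2\leq e^{\pi/20}+o(1)$, whence
$$\frac{dB}{d\theta}=2r^2\Lambda^2h\leq5Nh,\qquad
B\geq\frac{2Hh}{1+h^2}\geq5N\theta h.$$
So $B/\theta$ does not increase, and $h\leq B/(5N\theta)=O(\eta)$. In particular
$h$ never reaches $1/10$, and the claim is proved.

It follows that $\Gamma_c$ has finite length, and it ends in one of three ways:
\begin{itemize}
\item[(I)] in $C$, with $\kappa=0$;
\item[(II)] in $C$, with $\varphi=0$;
\item[(III)] on the wall $\theta=\pi/4$.
\end{itemize}
Where $\varphi=0$, (\ref{eq:polar}) gives $r^2\kappa^2\geq\Lambda^2-(n-1)>1$, and
so $d\varphi/d\ell=\kappa-1/r>0$. Hence (I) and (II) exclude each other, and (II)
holds for an open set of $c$. By Lemma \ref{le:term}, (I) also holds for an open
set of $c$. Both sets are nonempty by Lemma \ref{le:node}. As $\R$ is connected,
(III) holds for some $c$.

For this $c$, let $r_1\geq1$ be the final value of $r$. By (\ref{eq:k1}),
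$(N+1)\kappa_1^2=\Lambda^2-(2m+N)/r_1^2>0$, so $\Gamma_c$ closes analytically by
Lemma \ref{le:wall}. Together with the arc of Lemma \ref{le:first} it forms a
graph $r=\rho(\theta)$, $0\leq\theta\leq\pi/4$. The hypersurface that it
generates has $|A|=\Lambda$. It is of class $C^{3m-1}$, and analytic away from
the level of $\theta$ through $Q_*$. Since $\rho(0)=1$ and $h=O(\eta)$, we have
$\|\rho-1\|_{C^1}=O(\eta)<\epsilon$ for large $N$.

It remains to distinguish the examples. As $\varphi\leq0$ is small and $r$ is
close to $1$,
\begin{equation}\label{eq:half}
\lambda_1,\lambda_2,\lambda_3\geq1/2.
\end{equation}
On the first arc $-L\leq\lambda_0\leq\kappa$, with equality at the wall. On
$\Gamma_c$ we have $\kappa>0$, and $\lambda_0$ increases while it is negative. So
the least principal curvature, for the outer normal, is $-L$, and the
hypersurface is not round. The number $L/\Lambda$ is invariant under
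similarities and strictly increasing in $L$. Hence distinct $L\in[L_0,2L_0]$ give
non-similar hypersurfaces.\qed

\begin{remark}{\em The hypersurface just constructed is of class $C^\infty$ only if
the coefficients of $|\xi_1|^\mu$ vanish on both sides of $Q_*$. These are two
conditions on the single parameter $L$, and we have no reason to expect that
they can be met.}
\end{remark}

\section{Proof of Corollary \ref{cor:conv}}

Choose $m\geq2$ with $3m-1\geq q$, fix $L$, and let $N\to\infty$ through the
families of \cite{fkm}. Put $p_j=\operatorname{tr}A^j$. By (\ref{eq:half}),
$p_1\geq N-(m+1)L$, whereas $|p_j|\leq\Lambda^j=O(N^{j/2})$ for $j\geq2$. By
Newton's identities, the $j$-th elementary symmetric function of the principal
curvatures equals $(1+o(1))\,p_1^j/j!$ for each $j\leq q$, uniformly on the
hypersurface. For large $N$ all of these are positive.\qed

\end{document}
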